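\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}

\def\bR{\mathbf{R}}
\def\bZ{\mathbf{Z}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cN{\mathcal{N}}
\def\scrH{\mathscr{H}}
\def\scrL{\mathscr{L}}
\def\eps{\epsilon}
\def\d{\partial}
\def\indc{\mathbf{1}}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Expl}[Thm]{Example}

\begin{document}

\title[Exact Regularity Thresholds for Monokinetic Measures]{Exact Regularity Thresholds for the Evolution of Monokinetic Measures and WKB States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a monokinetic measure $\rho^{in}(x)\delta(\xi-U(x))$ on $\bR^N\times\bR^N$ be transported by a Hamiltonian flow. Bardos, Golse, Markowich and Paul proved that it becomes a sum of monokinetic measures if $DU\in L^{N,1}_{loc}$, at those times when a certain Jacobian does not vanish. We show that the exact condition on $U$ is approximate differentiability almost everywhere. It suffices for all $C^{1,1}$ Hamiltonians, and it is necessary for almost every quadratic potential. For gradient profiles and Hamiltonians $\frac12|\xi|^2+V(x)$, the Jacobian condition holds at all but countably many times, with a sharp bound on the mass that concentrates. For approximately differentiable profiles, we also find a necessary and sufficient condition on the phase for the WKB--Maslov formula to approximate the solution of the Schr\"odinger equation in $L^2$, beyond caustics. The formula is valid, in particular, for $L^2$ amplitudes, phases with $BV$ gradient and $C^{1,1}$ potentials.
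\end{abstract}

\maketitle

\section{Motivation}

The classical limit of quantum mechanics for a WKB state is the limit $\eps\to0^+$ in
\be\label{Schr}
i\eps\d_t\psi_\eps=\hat H_\eps\psi_\eps:=-\tfrac12\eps^2\Delta\psi_\eps+V\psi_\eps\,,\qquad\psi_\eps(0)=\psi^{in}_\eps:=ae^{iS/\eps}\,,
\ee
where $V$ and $S$ are real functions on $\bR^N$ and $\|a\|_{L^2}=1$. Let $\Phi_t=(X_t,\Xi_t)$ be the flow of the Hamiltonian $H=\frac12|\xi|^2+V(x)$, and let $U=\nabla S$. The position, momentum and action along the ray issued from $y$ are
\be\label{Rays}
(F_t,G_t)(y):=\Phi_t(y,U(y))\,,\qquad\cA_t:=\int_0^t\left(\tfrac12|G_s|^2-V(F_s)\right)ds\,.
\ee
Set $J_t:=|\det DF_t|$. Maslov's formula \cite{MF} reads
\be\label{Maslov}
\psi_\eps(t,x)\simeq\sum_{F_t(y)=x}\frac{a(y)}{J_t(y)^{1/2}}\,i^{-\nu_t(y)}e^{i(S(y)+\cA_t(y))/\eps}\,,
\ee
where $\nu_t(y):=\sum_{0<s<t}\dim\ker DF_s(y)$ is the Morse index of the ray. A proof away from caustics is given in \cite{BGMP2} for $V\in C^\infty$, $a\in C^m_c$ and $S\in C^{m+1}$, with $m>6N+4$.

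Wigner measures need far less regularity. Lions and Paul \cite{LP} treat $a\in L^2$, $S\in W^{1,1}_{loc}$ and $V\in C^{1,1}$ with $\hat H_\eps$ bounded below. They show that the Wigner transform of $\psi_\eps(t)$ converges to
\be\label{Mut}
\mu(t):=\Phi_t\#\mu^{in}\,,\qquad\mu^{in}(x,\cdot):=\rho^{in}(x)\delta_{U(x)}\,,
\ee
with $\rho^{in}=|a|^2$. After a first study in \cite{SMM}, the structure of $\mu(t)$ for rough $U$, not necessarily a gradient, was described by Bardos, Golse, Markowich and Paul.

\begin{Thm}[{\cite[Theorems 2.3 and 2.7]{BGMP}}]\label{T-BGMP}
Let $H\in C^2$ satisfy $|\nabla^2H|\le\kappa$, $|\nabla_\xi H|\le\kappa(1+|\xi|)$ and $|\nabla_xH|\le h(|x|)+\kappa|\xi|$, with $h$ continuous and sublinear. Let $U$ be continuous and sublinear at infinity, with $DU$ in the Lorentz space $L^{N,1}_{loc}$. Then, for each $t$, the set $F_t^{-1}(\{x\})$ is finite for a.e. $x$. If moreover $J_t>0$ holds $\rho^{in}$-a.e., then
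\be\label{Sum}
\mu(t,x,\cdot)=\sum_{F_t(y)=x}\frac{\rho^{in}(y)}{J_t(y)}\,\delta_{G_t(y)}\quad\text{for a.e. }x\,.
\ee
\end{Thm}

We know of no later improvement of this theorem. It leaves three questions.

\smallskip\noindent
\textbf{Problem A.} For exactly which profiles $U$ is $\mu(t)$ a sum of monokinetic measures? When is the sum finite?

\smallskip\noindent
\textbf{Problem B.} At how many times can the hypothesis $J_t>0$ fail?

\smallskip\noindent
\textbf{Problem C.} For exactly which phases $S$ does \eqref{Maslov} hold?

\smallskip
For rough data, only the weak limits of the position and momentum densities are obtained in \cite[Theorem 2.10]{BGMP}. The authors then ask whether anything can be said about $\psi_\eps$ itself. Our answer to Problem C describes $\psi_\eps$ under weaker assumptions than theirs, although it does not go through the Wigner transform.

Section \ref{S-Main} states the answers, and section \ref{S-Ex} gives examples showing their sharpness. The theorems are proved in sections \ref{S-Flow}--\ref{S-WKB}, and the examples are verified in section \ref{S-ExProof}.

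\section{Main results I: Answers to Problems A--C}\label{S-Main}

\subsection{Assumptions on the Hamiltonian and on the profile}

We always assume that $H\in C^1(\bR^{2N})$ and $\Lip(\nabla H)\le\kappa$. The flow is then global, and $\Lip(\Phi_t)\le e^{\kappa|t|}$. Several results concern the case
\be\label{HypV}
H(x,\xi)=\tfrac12|\xi|^2+V(x)\,,\qquad\Lip(\nabla V)\le\omega^2\,.
\ee

\begin{Def}
A measure on $\bR^N\times\bR^N$ is monokinetic if it has the form $\rho(x)\delta_{W(x)}$, with $0\le\rho\in L^1$ and $W$ a Borel vector field. A finite measure is multikinetic if it is a countable sum of monokinetic measures.
\end{Def}

Let $\rho^{in}$ be a probability density and $U$ an arbitrary Borel vector field. Define $F_t,G_t$ and $\mu(t)$ by \eqref{Rays} and \eqref{Mut}, and let $\rho(t)=F_t\#(\rho^{in}\scrL^N)$ be the first marginal of $\mu(t)$.

Recall that $U$ is approximately differentiable at $y$ if it is differentiable at $y$ along a set that contains $y$ and has density $1$ there. Let $D$ be the Borel set of such points, and $E:=\bR^N\setminus D$. By \cite[3.1.8]{Fed} (see also \cite[\S5.5]{AGS}), $D$ is a countable disjoint union of bounded Borel sets $D_j$ on which $U$ agrees with a bounded Lipschitz field $U_j$ defined on $\bR^N$. Conversely, if $U$ is Lipschitz on a Borel set, then almost every point of that set lies in $D$.

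On $D_j$ we compute $DU$, $DF_t$ and $J_t$ using $U_j$, and we put $J_t=0$ on the null set where $DF_t$ does not exist. Up to null sets, the result does not depend on the choice of $D_j$ and $U_j$. We set
$$
P_t:=\{y\in D\,|\,J_t(y)>0\}\,,\qquad Z_t:=D\setminus P_t\,.
$$
The condition that replaces $DU\in L^{N,1}_{loc}$ is
\begin{equation}\tag{D}\label{D}
\rho^{in}=0\quad\text{a.e. on }E\,.
\end{equation}
It holds for every $U\in BV_{loc}$ \cite[\S6.1]{EG}, and it involves neither continuity nor growth.

\subsection{Answer to Problem A: the structure of $\mu(t)$}

For a Borel set $B\subset D$, let $\Lambda_B$ be the graph of $U$ over $B$, and let $\cN_B(t,x):=\#(B\cap F_t^{-1}(\{x\}))$ be the number of folds.

\begin{Thm}\label{T-Struct}
Assume \eqref{D}, and let $t\in\bR$.

\noindent
a) One has
$$
\int_{\bR^N}\cN_B(t,x)dx=\int_BJ_t(y)dy\le e^{N\kappa|t|}\scrH^N(\Lambda_B)\,.
$$
For bounded $B$, the right-hand side is finite if $DU\in L^N(B)$, or if $U$ is the gradient of a semiconvex or semiconcave function.

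\noindent
b) If $\Lambda_B$ is bounded and $\scrH^N(\Lambda_B)<\infty$, then for each $T>0$ and a.e. $x$ the set $\{(s,y)\in[-T,T]\times B\,|\,F_s(y)=x\}$ has finite $\scrH^1$ measure.

\noindent
c) The part of $\mu(t)$ issued from $P_t$ is multikinetic, and is given by \eqref{Sum} with the sum restricted to $P_t$. The singular part of $\rho(t)$ is $\rho_s(t)=F_t\#(\rho^{in}\indc_{Z_t}\scrL^N)$, and it is carried by the null set $F_t(Z_t)$. Thus $\mu(t)$ is multikinetic if and only if $\rho_s(t)=0$.
\end{Thm}

This contains Theorem \ref{T-BGMP}, under whose hypotheses $F_t$ is proper and $F_t(E)$ is null \cite{BGMP,KKM}. It is a direct application of Federer's area formula, in the manner of \cite[Lemma 5.5.3]{AGS}. The only point is to discard the rays issued from $E$, a possibility foreseen in \cite[\S3.1]{BGMP}.

The substantial half of the answer is the converse. Write $\mu(t)=\mu_D(t)+\mu_E(t)$, where the two terms are issued from $D$ and from $E$.

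\begin{Thm}\label{T-Conv}
Let $U$ be any Borel vector field. Consider the property

\smallskip\noindent
$(*)$ $\mu_D(t)$ is multikinetic, and no nonzero monokinetic measure is $\le\mu_E(t)$.

\smallskip\noindent
a) Let $t\ne0$ and $H=\frac12|\xi|^2+\frac12Qx\cdot x$. Then $(*)$ holds for a.e. symmetric matrix $Q$.

\noindent
b) Let $N=1$ and let $H$ satisfy \eqref{HypV}. Then $(*)$ holds for a.e. $t$.

\smallskip\noindent
Whenever $(*)$ holds, $\mu(t)$ is multikinetic if and only if \eqref{D} is satisfied.
\end{Thm}

The proof rests on a projection theorem of Besicovitch--Federer type for general measures. Theorems of this kind are due to Tasso \cite{Ta1,Ta2}. Section \ref{S-Conv} contains a short, self-contained proof of the version that we need.

\subsection{Answer to Problem B: the times of concentration}

\begin{Thm}\label{T-Times}
Assume \eqref{HypV} and \eqref{D}, and let $DU$ be symmetric $\rho^{in}$-a.e. Let $I$ be a half-open interval of length $\pi/\omega$, with $I=\bR$ if $\omega=0$. Then
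\be\label{Budget}
\sum_{t\in I}\rho_s(t)(\bR^N)\le N\,.
\ee
In particular, for all but countably many $t$, one has $\rho(t)\ll\scrL^N$ and $\mu(t)$ is multikinetic.
\end{Thm}

\subsection{Answer to Problem C: the wave function}

Under \eqref{HypV}, $\hat H_\eps$ is essentially self-adjoint on $C_c^\infty$, by the Faris--Lavine theorem \cite[Theorem X.38 and its corollary]{RS}. Let $S$ be a real Borel function and let $\rho^{in}=|a|^2$. The only link between $S$ and $U$ will be the condition
\begin{equation}\tag{S}\label{S}
\frac{S(y+rz)-S(y)-rU(y)\cdot z}{r^2}\to\tfrac12DU(y)z\cdot z\quad\text{as }r\to0^+\,,
\end{equation}
where the convergence is in measure in $(y,z)$, on bounded subsets of $\{a\ne0\}\times\bR^N$. This is a second order form of differentiability in measure, for which see \cite{AM}.

For a Borel set $B\subset P_t$, let $\Psi^B_\eps(t,x)$ be the sum in \eqref{Maslov} restricted to $y\in B$. We call $B$ a \emph{branch} at time $t$ if $F_t$ is one-to-one on $B$. The set $P_t$ is a countable disjoint union of branches (see section \ref{S-Struct}).

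\begin{Thm}\label{T-WKB}
Assume \eqref{HypV} and \eqref{D}. The following statements are equivalent.

\noindent
(i) Condition \eqref{S} holds.

\noindent
(ii) $DU$ is symmetric $\rho^{in}$-a.e., and for each $t\ge0$ and each branch $B$ at time $t$,
\be\label{Branch}
\big\|e^{-it\hat H_\eps/\eps}(\indc_B\psi_\eps^{in})-\Psi_\eps^B(t)\big\|_{L^2(\bR^N)}\to0\quad\text{as }\eps\to0\,.
\ee
(iii) For each $j$, \eqref{Branch} holds with $B=D_j\cap P_t$ for all sufficiently small $t>0$. (For such $t$, this set is a branch on which $\nu_t=0$.)
\end{Thm}

\begin{Cor}\label{C-WKB}
Assume \eqref{HypV}, \eqref{D} and \eqref{S}. The last two conditions hold for every $a\in L^2$ if $S\in W^{1,1}_{loc}$ and $U=\nabla S\in BV_{loc}$. Let $t\ge0$.

\noindent
a) For each partition of $P_t$ into branches $B_1,B_2,\ldots$,
$$
\lim_{n\to\infty}\lim_{\eps\to0}\Big\|\psi_\eps(t)-\sum_{k\le n}\Psi_\eps^{B_k}(t)\Big\|^2_{L^2(\bR^N)}=\rho_s(t)(\bR^N)\,.
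$$
The right-hand side obeys \eqref{Budget}, and so vanishes for all but countably many $t$.

\noindent
b) If $\cN_{D\cap\{a\ne0\}}(t,\cdot)$ is a.e. finite, then $\psi_\eps(t)-\Psi_\eps^{P_t}(t)\to0$ locally in measure.
\end{Cor}

Under the hypotheses of \cite[Theorem 2.10]{BGMP}, statement (b) applies at every time $t\ge0$. No rate of convergence is claimed.

\section{Main results II: Examples and counterexamples}\label{S-Ex}

\subsection{On condition \eqref{D}}

No H\"older condition of exponent less than $1$ can replace \eqref{D}. Also, when $N\ge2$, a single Hamiltonian may fail to detect \eqref{D}, so Theorem \ref{T-Conv} (b) is special to dimension one.

\begin{Expl}\label{E-Weier}
Let $f(s)=\sum_{k\ge1}2^{-k}\cos(2^ks)$, which belongs to $C^\alpha$ for all $\alpha<1$. Let $\rho^{in}$ be uniform on $(0,2\pi)^N$.

\noindent
a) The gradient field $U(y)=f(y_1)e_1$ violates \eqref{D}. Hence, for $t\ne0$ and a.e. quadratic potential, $\mu(t)$ is not multikinetic.

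\noindent
b) For $N\ge2$, the field $U(y)=f(y_1)e_2$ violates \eqref{D}. Yet under the free flow $\mu(t)$ is monokinetic for all $t$.
\end{Expl}

\subsection{On the number of folds}

The exponent $N$ in Theorem \ref{T-Struct} (a) cannot be lowered, even for continuous gradients and even for a.e. time.

\begin{Expl}\label{E-Folds}
Let $N\ge2$ and $H=\frac12|\xi|^2$. There is $S\in C_c^1\cap\bigcap_{p<N}W^{2,p}$ and a set $O$ with $\scrL^N(O)\ge\frac12$ such that, for $U=\nabla S$, one has $\cN_{P_t}(t,x)=\infty$ for all $x\in O$ and all $t\ne0$.
\end{Expl}

\subsection{On the bound \eqref{Budget}}

\begin{Expl}\label{E-Osc}
Let $V=\frac12\omega^2|x|^2$ with $\omega>0$, and let $U(y)=(\lambda_1y_1,\ldots,\lambda_Ny_N)$ with distinct $\lambda_k$. Then \eqref{Budget} is an equality.
\end{Expl}

\subsection{On condition \eqref{S}}

Formula \eqref{Sum} for the Wigner measure may hold while formula \eqref{Maslov} for the wave function fails.

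\begin{Expl}\label{E-NoWKB}
Let $N=1$ and $V=0$. There is $S\in C^1$ and a compact set $K$ of positive measure on which $S'=0$, with the following property. For $a=\scrL^1(K)^{-1/2}\indc_K$, condition \eqref{D} holds and $\mu(t)=\mu^{in}$, so that \eqref{Maslov} predicts $\psi_\eps(t)\simeq\psi^{in}_\eps$. But there are arbitrarily small $t>0$ for which $\|\psi_\eps(t)-\psi^{in}_\eps\|_{L^2}\not\to0$.
\end{Expl}

\section{The Hamiltonian flow along a Lipschitz graph}\label{S-Flow}

Under \eqref{HypV}, the Hessian of $V$ exists only a.e., and the graph of $U$ is a null set in phase space. We show that the flow can nevertheless be linearized along almost every ray. Below, $c$ and $C$ denote positive constants that may change from line to line.

\begin{Lem}\label{L-Flow}
Assume \eqref{HypV}, and let $U$ be Lipschitz on $\bR^N$.

\noindent
a) For $s,t$ in a bounded interval,
\begin{gather}
|F_t(y)-F_t(y')|+|G_t(y)-G_t(y')|\ge c|y-y'|\,,\label{NonSq}\\
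\Lip(F_t-F_s)+\Lip(G_t-G_s)\le C|t-s|\,,\label{LipT}\\
\nabla\cA_t=DF_t^TG_t-U\quad\text{a.e.}\label{dA}
\end{gather}
b) Let $DU$ be symmetric a.e. on a Borel set $K$. For a.e. $y\in K$, the matrices $Y(t)=DF_t(y)$ and $\dot Y(t)=DG_t(y)$ exist for all $t$, and $\nabla V$ is differentiable at $F_t(y)$ for a.e. $t$. With $R(t):=\nabla^2V(F_t(y))$,
$$
\ddot Y=-RY\,,\qquad Y^T\dot Y=\dot Y^TY\,,\qquad\ker Y\cap\ker\dot Y=\{0\}\,.
$$
c) For such $y$, $\det Y$ has at most $N$ zeros in any closed interval of length $<\pi/\omega$.
\end{Lem}

\begin{proof}
Inequality \eqref{NonSq} holds because $\Phi_{-t}$ is Lipschitz, and \eqref{LipT} follows from
\be\label{IntEq}
F_t(y)=y+\int_0^tG_s(y)ds\,,\qquad G_t(y)=U(y)-\int_0^t\nabla V(F_s(y))ds\,.
\ee
For a.e. $y$, the maps $F_t$ and $G_t$ are differentiable at $y$ for all rational $t$. By \eqref{LipT} this extends to all $t$, and the differentials are locally Lipschitz in $t$. Then \eqref{IntEq} gives $\dot Y=DG_t(y)$, and
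$$
\nabla\cA_t=\int_0^t\big(\dot Y^TG_s-Y^T\nabla V(F_s)\big)ds=\int_0^t\frac{d}{ds}(Y^TG_s)ds\,,
$$
which is \eqref{dA}.

Taking the curl of \eqref{dA} in the sense of distributions gives $Y^T\dot Y-\dot Y^TY=DU-DU^T$ for a.e. $y$, first for rational $t$ and then for all $t$. The assertion on the kernels follows from \eqref{NonSq}.

For a.e. $y\in K$, the zeros of $\det Y$ are therefore isolated. Indeed, suppose that $Y(t_n)h_n=0$, with $t_n\to t$, $t_n\ne t$ and $h_n\to h\ne0$. Then $Y(t)h=0$, so $Y(t)h_n\cdot\dot Y(t)h=\dot Y(t)h_n\cdot Y(t)h=0$. Hence
$$
0=\frac{Y(t_n)-Y(t)}{t_n-t}h_n\cdot\dot Y(t)h\to|\dot Y(t)h|^2\ne0\,,
$$
a contradiction. By Fubini's theorem, for a.e. $t$ one has $J_t>0$ a.e. on $K$. For such $t$, the area formula shows that the preimage in $K$ of a null set under $F_t$ is null. Thus $\nabla V$ is differentiable at $F_t(y)$ for a.e. $(t,y)\in\bR\times K$. Differentiating \eqref{IntEq} by dominated convergence gives $\ddot Y=-RY$. This proves (b).

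Statement (c) is the usual argument of Morse theory. Let $t_0<\dots<t_N$ be zeros of $\det Y$ with $t_N-t_0<\pi/\omega$. Choose $h_k\in\ker Y(t_k)$, not all zero, with $\sum h_k=0$. The function $z(t)=\sum_{t_k\le t}Y(t)h_k$ is continuous and vanishes outside $(t_0,t_N)$. Integration by parts gives
$$
\int(|\dot z|^2-Rz\cdot z)dt=-\sum_kz(t_k)\cdot\dot Y(t_k)h_k=0\,,
$$
because $\dot Y(t_k)h_k$ is orthogonal to the range of $Y(t_k)$. Since $|R|\le\omega^2$, Wirtinger's inequality forces $z=0$. The jumps $\dot Y(t_k)h_k$ of $\dot z$ then vanish, so all the $h_k$ are zero, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{T-Struct} and \ref{T-Times}}\label{S-Struct}

\subsection{Proof of Theorem \ref{T-Struct}}

Apply the area formula for Lipschitz maps \cite[3.2.5]{Fed} on each $D_j$ and sum over $j$. For Borel $\phi\ge0$ we get
\be\label{Area}
\int_D\phi J_t\,dy=\int_{\bR^N}\sum_{y\in D,\,F_t(y)=x}\phi(y)\,dx\,,
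\ee
and likewise $\scrH^N(\Lambda_B)=\int_B\det(I+DU^TDU)^{1/2}dy$. The Lipschitz bound on $\Phi_t$ gives $DF_t^TDF_t\le e^{2\kappa|t|}(I+DU^TDU)$ a.e., whence the inequality in (a).

The integrand in $\scrH^N(\Lambda_B)$ is at most $(1+|DU|)^N$, which settles the case $DU\in L^N(B)$. If $y\mapsto\lambda y\pm U(y)$ is monotone, then $y$ and $\lambda y\pm U(y)$ are $1$-Lipschitz functions of their sum (Minty's parametrization). Up to a null set, $\Lambda_B$ is then a Lipschitz image of a bounded subset of $\bR^N$. This proves (a).

In (b), the set $[-T,T]\times\Lambda_B$ has finite $\scrH^{N+1}$ measure, and $(s,w)\mapsto X_s(w)$ is Lipschitz on it. Almost all fibers of this map have finite length by \cite[2.10.25]{Fed}, and so do their projections on the variables $(s,y)$.

For (c), formula \eqref{Area} with $\phi=\indc_{Z_t}$ shows that $F_t(Z_t)$ is null. With $\phi=\indc_{P_t}\chi(F_t,G_t)\rho^{in}/J_t$, where $\chi\ge0$ is a test function, it gives \eqref{Sum} for the part issued from $P_t$. By \cite[3.2.2]{Fed}, $P_t$ is a countable disjoint union of Borel sets on which $F_t$ is bi-Lipschitz. Each of them contributes a monokinetic measure. \qed

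\subsection{Proof of Theorem \ref{T-Times}}

Finitely many distinct times $t_1,\ldots,t_m\in I$ lie in a closed interval of length $<\pi/\omega$. By Lemma \ref{L-Flow} (c), applied to each $U_j$, we have $\sum_k\indc_{Z_{t_k}}\le N$ at $\rho^{in}$-a.e. point. Integrating against $\rho^{in}$ and using Theorem \ref{T-Struct} (c) gives \eqref{Budget}. \qed

\section{Proof of Theorem \ref{T-Conv}}\label{S-Conv}

\subsection{A projection lemma}

Let $\pi_p:\bR^n\to\bR^N$, for $p\in\bR^d$ with $d\ge N$, be jointly continuous in $(p,w)$. For $w\ne w'$, let $\sigma_{w,w'}$ be the restriction of $\scrH^{d-N}$ to $\{p\,|\,\pi_pw=\pi_pw'\}$, and let $e(p)=|\pi_pw-\pi_pw'|/|w-w'|$. We call the family \emph{transversal} if, for each bounded $\Omega\subset\bR^d$, there are $C,s_0>0$ such that
\be\label{Transv}
C^{-1}s^{d-N}\indc_{e(p)<s/C}\le\sigma_{w,w'}(B(p,s))\le Cs^{d-N}\indc_{e(p)<Cs}
\ee
for all $p\in\Omega$, $0<s\le s_0$ and $w\ne w'$.

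The next lemma is a variant of Tasso's criterion of rectifiability via slicing \cite{Ta2}, and we do not claim its principle. Step 1 of our proof is a Calder\'on--Zygmund argument in the parameter $p$. Step 2 adapts the classical two-cone argument \cite[Chapter 15]{Mat}.

\begin{Lem}\label{L-Proj}
Let $(\pi_p)$ be transversal, and let $\mu$ be a finite Borel measure on $\bR^n$. For a.e. $p$ the following holds. Let $\Sigma$ be any Borel set such that $\mu(\Sigma)>0$, $\pi_p$ is one-to-one on $\Sigma$, and $\pi_p\#(\indc_\Sigma\mu)\ll\scrL^N$. Then there is a Lipschitz map from a compact subset of $\bR^N$ into $\Sigma$ whose image has positive $\mu$ measure.
\end{Lem}

\begin{proof}
Let $A_k(w)=\{w'\,|\,2^{-k-1}<|w'-w|\le2^{-k}\}$, and define the Borel functions
\begin{align*}
M(w,p)&=\sup_{\delta>0}\delta^{-N}\mu(\{w'\,|\,|\pi_pw'-\pi_pw|<\delta\})\,,\\
m_k(w,p,\delta)&=\delta^{-N}\mu(\{w'\in A_k(w)\,|\,|\pi_pw'-\pi_pw|<\delta\})\,,\\
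\theta_j(w,p)&=\sup\{m_k(w,p,\delta)\,|\,k\ge j\,,\ 0<\delta\le2^{-k-j}\}\,.
\end{align*}

\emph{Step 1. For each $w$, one has $\theta_j(w,p)\to0$ for a.e. $p$ such that $M(w,p)<\infty$.}

Fix $w$ and put $b_k(p)=\liminf_{\delta\to0}m_k(w,p,\delta)$. The annuli are disjoint, so $\sum_kb_k\le M$ by Fatou's lemma. By Egorov's theorem, it suffices to work on a compact set $L\subset\bR^d$ on which $M\le\lambda<\infty$ and $b_k\to0$ uniformly.

Consider the Radon measures on $\bR^d$ given by
$$
\sigma_k=2^{kN}\int_{A_k(w)}\sigma_{w,w'}\,\mu(dw')\,.
$$
For $p\in L$ and $s\le s_0$, \eqref{Transv} yields, with constants independent of $k$,
\be\label{Compare}
c\,m_k(w,p,c2^{-k}s)\le s^{-d}\sigma_k(B(p,s))\le C\,m_k(w,p,C2^{-k}s)\le C\lambda\,.
\ee
On $L$, the lower derivative of $\sigma_k$ with respect to $\scrL^d$ is thus at most $Cb_k$. By the differentiation of measures \cite[\S1.6, Lemma 1]{EG},
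$$
\sigma_k(B(p,s)\cap L)\le Cs^d\sup_Lb_k\,.
$$

Now let $p\in L$ and $6s\le s_0$. For $q\in B(p,s)\setminus L$, set $r_q=\Dist(q,L)$. The open ball $B(q,r_q)$ lies in $B(p,2s)\setminus L$. By Vitali's lemma there is a disjoint family of these balls such that the balls $B(q,5r_q)$ cover $B(p,s)\setminus L$. Each $B(q,5r_q)$ lies in a ball of radius $6r_q$ centered on $L$, so its $\sigma_k$ measure is at most $C\lambda r_q^d$. Altogether,
$$
s^{-d}\sigma_k(B(p,s))\le C\sup_Lb_k+C\lambda s^{-d}\scrL^d(B(p,2s)\setminus L)\,.
$$
At a density point $p$ of $L$, the right-hand side tends to $0$ as $(k,s)\to(\infty,0)$. The first inequality in \eqref{Compare} then gives $\theta_j(w,p)\to0$.

\emph{Step 2.} By Fubini's theorem, a.e. $p$ has the property that $\theta_j(w,p)\to0$ for $\mu$-a.e. $w$ with $M(w,p)<\infty$. Fix such a $p$, write $\pi=\pi_p$, and let $\Sigma$ be as in the statement, with $\pi\#(\indc_\Sigma\mu)=h\scrL^N$.

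Up to a constant factor, $M(w,p)$ is the maximal function of $\pi\#\mu$ at $\pi w$. That function is finite $\scrL^N$-a.e., so $M<\infty$ holds $\mu$-a.e. on $\Sigma$. We can therefore choose a compact $K\subset\Sigma$ with $\mu(K)>0$, on which $h\circ\pi\ge c$ and $\theta_j\to0$ uniformly. By injectivity, $\mu(K')=\int_{\pi(K')}h$ for each compact $K'\subset K$. The inverse $g:\pi(K)\to K$ is continuous.

Let $x_0$ be a density point of $\pi(K)$. Let $K_\delta=g(\pi(K)\cap\overline{B(x_0,\delta)})$, and let $\ell_\delta$ be its diameter. Then $\ell_\delta\to0$, and $\mu(K_\delta)\ge c\delta^N$ for small $\delta$. We claim that $\ell_\delta=O(\delta)$.

Suppose that $\ell_\delta/\delta\to\infty$ along a sequence $\delta\to0$. Pick $w_0,w_1\in K_\delta$ at distance $\ell_\delta$, and $k$ with $2^{-k-1}<\ell_\delta\le2^{-k}$. Each $w\in K_\delta$ satisfies $\ell_\delta/2\le|w-w_i|\le\ell_\delta$ for $i=0$ or $i=1$, and also $|\pi w-\pi w_i|<3\delta$. Hence
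$$
\mu(K_\delta)\le(3\delta)^N\sum_{i=0,1}\big(m_k(w_i,p,3\delta)+m_{k+1}(w_i,p,3\delta)\big)=o(\delta^N)\,,
$$
because $k\to\infty$ and $2^k\delta\to0$. This contradiction proves the claim.

Since $g$ is bounded, the compact sets
$$
L_m=\{x_0\in\pi(K)\,|\,|g(x)-g(x_0)|\le m|x-x_0|\text{ for all }x\in\pi(K)\}
$$
cover almost all of $\pi(K)$. So $\mu(g(L_m))>0$ for some $m$, and $g$ is Lipschitz on $L_m$.
\end{proof}

\subsection{Two transversal families}

Let first $\pi_p(y,\xi)=\xi+py$, where $p$ runs over the symmetric matrices, and write $w'-w=(h,k)$. If $h\ne0$, the linear map $p\mapsto ph$ has the right inverse
$$
v\mapsto\frac{v\otimes h+h\otimes v}{|h|^2}-\frac{(v\cdot h)\,h\otimes h}{|h|^4}\,.
$$
So $\{p'\,|\,k+p'h=0\}$ is an affine space of codimension $N$, whose distance to $p$ is comparable to $|k+ph|/|h|$. It is empty if $h=0$. If $p$ is bounded and $e(p)\le\frac12$, then $|h|$ is comparable to $|w'-w|$. These facts give \eqref{Transv}.

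Let next $N=d=1$ and $\pi_t=X_t$, under \eqref{HypV}. On a bounded interval, the function $z(t)=(X_t(w')-X_t(w))/|w'-w|$ satisfies $c\le|z|+|\dot z|\le C$ and $|\ddot z|\le C$. Its zeros are therefore uniformly separated. A zero within distance $s$ of $t$ implies $|z(t)|<Cs$. Conversely, for small $s$ and large $C$, the bound $|z(t)|<s/C$ implies that there is such a zero. This is \eqref{Transv} again.

\subsection{Conclusion}

In case (a) we have $X_t(y,\xi)=\mathsf c(Q)y+\mathsf s(Q)\xi$, with the entire functions $\mathsf c(Q)=\cos(t\sqrt Q)$ and $\mathsf s(Q)=\sin(t\sqrt Q)/\sqrt Q$. For a.e. $Q$ the matrix $\mathsf s(Q)$ is invertible, and
$$
X_t=\mathsf s(Q)\pi_{p(Q)}\,,\qquad p(Q):=\mathsf s(Q)^{-1}\mathsf c(Q)=t^{-1}I-\tfrac t3Q+O(|Q|^2)\,.
$$
The Jacobian determinant of $Q\mapsto p(Q)$ is a quotient of entire functions and is nonzero at $Q=0$. It is thus nonzero a.e., so that preimages of null sets are null.

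For a.e. $y\in D$, the function $p\mapsto\det(p+DU(y))$ is a nonzero polynomial. By Fubini's theorem, for a.e. $Q$ one has $J_t>0$ a.e. on $D$, and $\mu_D(t)$ is multikinetic by Theorem \ref{T-Struct}. In case (b), the same conclusion holds for a.e. $t$ by Theorem \ref{T-Times}.

In both cases, the conclusion of Lemma \ref{L-Proj} holds for the map $X_t$ and the measure $\mu=\mu_E(0)$, for a.e. value of the parameter. Suppose that some nonzero monokinetic measure $\lambda$, with profile $W$, satisfies $\lambda\le\mu_E(t)$. Write $\lambda=\Phi_t\#(\phi\mu)$ with $0\le\phi\le1$. Let $\Sigma$ be the set of points in the graph of $U$ over $E$ at which $\phi>0$ and $\Xi_t=W(X_t)$. Then $\mu(\Sigma)>0$, the map $X_t$ is one-to-one on $\Sigma$, and $X_t\#(\indc_\Sigma\mu)\ll X_t\#(\phi\mu)\ll\scrL^N$.

The lemma provides a Lipschitz map $(g_1,g_2)$ into $\Sigma$ such that the image of $g_1$ has positive Lebesgue measure. By the area formula and \cite[3.2.2]{Fed}, $g_1$ is bi-Lipschitz on some compact set whose image $K\subset E$ has positive measure. On $K$, the field $U=g_2\circ g_1^{-1}$ is Lipschitz. So almost every point of $K$ lies in $D$, a contradiction. This proves $(*)$.

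Finally, a positive measure dominated by a multikinetic measure is multikinetic, by the Radon--Nikodym theorem. Under $(*)$, the measure $\mu(t)$ is therefore multikinetic exactly when $\mu_E(t)=0$. \qed

\section{Proofs of Theorem \ref{T-WKB} and Corollary \ref{C-WKB}}\label{S-WKB}

Clearly (ii) implies (iii). To prove that (i) implies (ii), we superpose Gaussian wave packets \cite{Hag} along the rays. The use of \eqref{NonSq} to bound such superpositions comes from \cite{LRT}, and smoothing $C^{1,1}$ coefficients at the scale of the packets is an idea from \cite{Sm}. At this regularity the error is only $O(1)$ a priori. Lemma \ref{L-Flow} (b) is what makes it $o(1)$.

When working on a subset $K$ of $D_j$, we replace $U$ by $U_j$, so that $F_t,G_t,\cA_t$ are as in Lemma \ref{L-Flow}. Set
$$
\Theta(y,h):=S(y+h)-S(y)-\int_0^1U(y+\theta h)\cdot h\,d\theta\,.
$$
Since $U$ is now differentiable a.e., condition \eqref{S} on $K$ is equivalent to
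\be\label{Theta}
r^{-2}\Theta(y,rz)\to0\quad\text{locally in measure on }K\times\bR^N\,.
\ee
We also use the fact that $\phi(y+rz)\to\phi(y)$ locally in measure for every Borel function $\phi$, for instance for $\phi=\indc_K$. Unlabelled norms are $L^2$ norms.

In \S\S\ref{SS-Gauss}--\ref{SS-Eval} we assume \eqref{S}. We fix a bounded time interval and a compact set $K\subset D_j\cap\{a\ne0\}$ on which $a$ is bounded.

\subsection{Gaussian profiles}\label{SS-Gauss}

First, $DU$ is symmetric a.e. on $K$. Indeed,
$$
\Theta(y,rz')-\Theta(y,rz)-\Theta(y+rz,r(z'-z))
$$
is the circulation of $U$ around the triangle with vertices $y$, $y+rz$, $y+rz'$. After division by $r^2$, it tends to $\frac12(DU(y)z\cdot z'-DU(y)z'\cdot z)$ for a.e. $y$. By \eqref{Theta}, it also tends to $0$ locally in measure in $(y,z,z')\in K\times\bR^{2N}$.

So Lemma \ref{L-Flow} (b) applies. For a.e. $y\in K$, let $A(t)$ solve
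$$
\ddot A=-RA\,,\qquad A(0)=I\,,\quad\dot A(0)=DU(y)+iI\,.
$$
Since $R$ is real and symmetric, the following Wronskians are constant:
\be\label{Wronsk}
A^T\dot A-\dot A^TA=0\,,\qquad A^*\dot A-\dot A^*A=2iI\,,\qquad\dot A^TY-A^T\dot Y=iI\,.
\ee
The matrices $A$ and $\dot A$ are uniformly bounded. The second identity gives $|h|^2\le|Ah||\dot Ah|$, so $A^{-1}$ is uniformly bounded too. The matrix $\Gamma=\dot AA^{-1}$ is symmetric, with $\operatorname{Im}\Gamma=(AA^*)^{-1}\ge cI$ and $\dot\Gamma=-R-\Gamma^2$. Put
$$
\gamma(t,y,z):=(\det A)^{-1/2}e^{\frac i2\Gamma z\cdot z}\,,
$$
where the square root is continuous in $t$ and equals $1$ at $t=0$. The functions $\gamma(t,y,\cdot)$ form a bounded set in the Schwartz space, $|\gamma|\le Ce^{-c|z|^2}$, and
\be\label{EqGamma}
i\d_t\gamma=-\tfrac12\Delta_z\gamma+\tfrac12(Rz\cdot z)\gamma\,.
\ee

\begin{Lem}\label{L-Maslov}
If $t\ge0$ and $\det Y(t)\ne0$, then
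$$
\mathcal I(t):=(2\pi)^{-N/2}\int e^{-\frac i2\dot Yz\cdot Yz}\gamma(t,y,-Yz)dz=i^{-\nu_t(y)}J_t(y)^{-1/2}\,.
$$
\end{Lem}

\begin{proof}
Let $W=A^{-1}Y$. By \eqref{Wronsk}, $\Gamma Y-\dot Y=iA^{-T}$. Hence
$$
iW=Y^T\Gamma Y-\dot Y^TY\,,\qquad\dot W=-iA^{-1}A^{-T}\,.
$$
So $W$ is symmetric, $\operatorname{Re}W=Y^T(\operatorname{Im}\Gamma)Y$, and $\mathcal I=(\det A)^{-1/2}(\det W)^{-1/2}$. The second root is the branch that is positive on real positive definite matrices. It is continuous on the set of invertible symmetric matrices with nonnegative real part \cite[\S3.4]{Hor}. Thus $\mathcal I^2=1/\det Y$, $\mathcal I(0)=1$, and the argument of $\mathcal I$ is constant between zeros of $\det Y$.

Let $t_0$ be such a zero, with $\mathcal K=\ker Y(t_0)$ of dimension $k$. In the splitting $\mathcal K\oplus\mathcal K^\perp$ we have $W(t_0)=\operatorname{diag}(0,W_1)$ with $\operatorname{Re}W_1>0$. For $h\in\mathcal K$ we have $A^{-T}h=i\dot Yh$ at $t_0$, so $\dot W(t_0)h\cdot h=i|\dot Y(t_0)h|^2$. With $L_t=\operatorname{diag}(|t-t_0|^{-1/2}I,I)$, it follows that
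$$
L_tW(t)L_t\to\operatorname{diag}(\pm iW_0,W_1)\quad\text{as }t\to t_0^\pm\,,
$$
where $W_0$ is real and positive definite. The argument of $\det(\pm iW_0)^{-1/2}$ is $\mp k\pi/4$. So the argument of $\mathcal I$ jumps by $-k\pi/2$ at $t_0$.
\end{proof}

\subsection{Propagation of superpositions}

Write $S_t=S+\cA_t$. For $u=u(y,z)$, set
$$
T_tu(x):=(2\pi\eps)^{-N/2}\int_Ke^{i(S_t(y)+G_t(y)\cdot(x-F_t(y)))/\eps}\,u\Big(y,\frac{x-F_t(y)}{\sqrt\eps}\Big)dy\,.
$$
Let $[\phi]=\sum_{|\alpha|+|\beta|\le N+1}\|z^\alpha\d^\beta\phi\|$. We claim that, uniformly in $\eps$,
\be\label{Bessel}
\|T_tu\|^2\le C\int_K[u(y,\cdot)]^2dy\,.
\ee
Integration by parts and the inequality $|p|\le|z|+|z-p|$ give
$$
\Big|\int\overline{\phi(z)}\,\phi'(z-p)e^{iq\cdot z}dz\Big|\le C[\phi][\phi'](1+|p|+|q|)^{-N-1}
$$
for any two functions $\phi,\phi'$. By \eqref{NonSq}, the scalar product in $L^2_x$ of the integrands of $T_tu$ at $y$ and at $y'$ is therefore bounded by
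$$
C\eps^{N/2}[u(y,\cdot)][u(y',\cdot)](1+|y-y'|/\sqrt\eps)^{-N-1}\,.
$$
Schur's test now gives \eqref{Bessel}.

\begin{Lem}\label{L-Prop}
Let $\varphi_\eps(t)=T_t(a\gamma(t))$. Then $\|\varphi_\eps(t)-e^{-it\hat H_\eps/\eps}\varphi_\eps(0)\|\to0$ as $\eps\to0$.
\end{Lem}

\begin{proof}
Let $\zeta\in C_c^\infty$ be an even probability density, $\zeta_\delta=\delta^{-N}\zeta(\cdot/\delta)$, and $\tilde V=V*\zeta_{\delta\sqrt\eps}$. Then $|V-\tilde V|\le C\delta^2\eps$. Hamilton's equations and \eqref{EqGamma} give
$$
(i\eps\d_t+\tfrac12\eps^2\Delta-\tilde V)\varphi_\eps=-\eps\,T_t(a\,\tilde r_\eps\gamma)\,,
$$
where
$$
\tilde r_\eps(t,y,z)=\frac{\tilde V(F_t+\sqrt\eps z)-V(F_t)-\sqrt\eps\,\nabla V(F_t)\cdot z}{\eps}-\tfrac12Rz\cdot z\,.
$$
Let $r_\eps$ be the same expression with $V$ in place of $\tilde V$. Then $|r_\eps|\le\omega^2|z|^2$. By Lemma \ref{L-Flow} (b), for a.e. $(t,y)$ we have $r_\eps\to0$ for all $z$.

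Now $\tilde r_\eps=r_\eps*_z\zeta_\delta+\frac12\int(Rz'\cdot z')\zeta_\delta(z')dz'$. The second term is independent of $z$ and is $O(\delta^2)$. For fixed $\delta$, each $z$-derivative of the first term is $O(1+|z|^2)$ uniformly and, for a.e. $(t,y)$, tends to $0$ pointwise. Hence $[\tilde r_\eps\gamma]\le C_\delta$, and $\limsup_{\eps\to0}[\tilde r_\eps\gamma]\le C\delta^2$ for a.e. $(t,y)$.

Each packet is a Lipschitz function of $t$ with values in the Schwartz space, so Duhamel's formula applies to it and can be integrated in $y$. With \eqref{Bessel},
$$
\|\varphi_\eps(t)-e^{-it\hat H_\eps/\eps}\varphi_\eps(0)\|\le C\int_0^t\Big(\int_K[\tilde r_\eps\gamma]^2dy\Big)^{1/2}ds+C\delta^2\,.
$$
By Fatou's lemma the upper limit is at most $C\delta^2$, and $\delta$ is arbitrary.
\end{proof}

\subsection{Evaluation of superpositions}\label{SS-Eval}

\begin{Lem}\label{L-Eval}
If $F_t$ is bi-Lipschitz on $K\subset P_t$, then $\|\varphi_\eps(t)-\Psi_\eps^K(t)\|\to0$. Likewise $\|\varphi_\eps(0)-\indc_K\psi_\eps^{in}\|\to0$.
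\end{Lem}

\begin{proof}
The second assertion is the case $t=0$. For any $K$ we have
\be\label{Point}
|\varphi_\eps(t,x)|\le C\eps^{-N/2}\int_Ke^{-c|x-F_t(y)|^2/\eps}dy\,.
\ee
Here the right-hand side is at most a constant times the convolution of $\indc_{F_t(K)}$ with an approximate identity. So $\varphi_\eps(t)\to0$ in $L^2(\bR^N\setminus F_t(K))$.

For $y\in K$, the substitution $y'=y+h$, $h=\sqrt\eps z$, gives
\be\label{Resc}
e^{-iS_t(y)/\eps}\varphi_\eps(t,F_t(y))=\int(\indc_Ka)(y')e^{i\vartheta_\eps}\gamma\Big(t,y',\frac{F_t(y)-F_t(y')}{\sqrt\eps}\Big)\frac{dz}{(2\pi)^{N/2}}\,,
\ee
where $\eps\vartheta_\eps=S_t(y')-S_t(y)+G_t(y')\cdot(F_t(y)-F_t(y'))$. By \eqref{dA}, for a.e. $(y,z)$,
$$
\eps\vartheta_\eps=\Theta(y,h)+\int_0^1\big(G_t(y+\theta h)-G_t(y')\big)\cdot\frac d{d\theta}F_t(y+\theta h)\,d\theta\,.
$$
At a point $y$ where $F_t$ and $G_t$ are differentiable, the first factor in the integral is $(\theta-1)\dot Yh+o(|h|)$ and the second is $O(|h|)$. After an integration by parts, the integral equals
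$$
-\int_0^1\dot Yh\cdot(F_t(y+\theta h)-F_t(y))d\theta+o(|h|^2)=-\tfrac12\dot Yh\cdot Yh+o(|h|^2)\,.
$$
By \eqref{Theta}, $\vartheta_\eps\to-\frac12\dot Yz\cdot Yz$ locally in measure. The values at $y'$ of $\indc_Ka$, $\Gamma$ and $(\det A)^{-1/2}$ converge locally in measure to their values at $y$. The integrand in \eqref{Resc} is bounded by $Ce^{-c|z|^2}$, because $F_t$ is bi-Lipschitz on $K$. By dominated convergence and Lemma \ref{L-Maslov}, the function \eqref{Resc} tends to $a\,i^{-\nu_t}J_t^{-1/2}$ in $L^2(K)$. The change of variables $x=F_t(y)$ finishes the proof.
\end{proof}

\subsection{Proof that (i) implies (ii)}

The symmetry of $DU$ was shown in \S\ref{SS-Gauss}. Lemmas \ref{L-Prop} and \ref{L-Eval} give \eqref{Branch} when $B=K$ is as in Lemma \ref{L-Eval}. If $B$ is any branch, then $B\cap\{a\ne0\}$ is, up to a null set, a countable disjoint union of such sets. For each Borel $B'\subset B$, both $e^{-it\hat H_\eps/\eps}(\indc_{B'}\psi^{in}_\eps)$ and $\Psi_\eps^{B'}(t)$ have norm $\|\indc_{B'}a\|$, by unitarity and by \eqref{Area}. The tail of the union thus contributes little, uniformly in $\eps$, and \eqref{Branch} follows.

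\subsection{Proof that (iii) implies (i)}

Fix $j$, and let $K=D_j\cap\{a\ne0\}$ and $f=\indc_K\psi_\eps^{in}$. We omit $\eps$ from the notation. Choose $\tau>0$ such that (iii) holds and $\Lip(F_t-F_0)\le\frac12$ for $0<t\le\tau$. Then $DF_t^{\pm1}$ and $J_t^{\pm1/2}$ are Lipschitz functions of $t\in[0,\tau]$ with values in $L^\infty$, by \eqref{LipT}.

\smallskip
\emph{Step 1. Lagrangian coordinates.} Let $\psi$ solve the Schr\"odinger equation with an initial datum in $C_c^\infty$ at distance at most $\eps$ from $f$ in $L^2$. Then $\psi\in C^1_tL^2\cap C_tH^2_{loc}$.

For fixed $\eps$, the quantity $\|\nabla\psi\|+\|x\psi\|$ is bounded on $[0,\tau]$. To see this, replace $V$ by $V_n=V\chi(\cdot/n)$, where $\chi$ is a smooth cutoff, so that $|\nabla V_n|\le C(1+|x|)$ uniformly in $n$. The inequalities $\frac d{dt}\|\eps\nabla\psi\|\le\|\psi\nabla V_n\|$ and $\frac d{dt}\|x\psi\|\le\|\eps\nabla\psi\|$ give a bound independent of $n$. The propagators converge strongly as $n\to\infty$, because $C_c^\infty$ is a common core.

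Set
$$
u(t,y)=e^{-i\cA_t(y)/\eps}\psi(t,F_t(y))\,,\qquad\eta(t)=J_t^{1/2}u(t)-f\,.
$$
Then $\|\eta(t)\|\le C$, and (iii) says that $\|\eta(t)\|\to0$ for each $t\in[0,\tau]$.

Let $v=G_t\circ F_t^{-1}$, which is Lipschitz in $x$. Put $\Pi=-i\eps\nabla_x-v$ and $\cD=-i\eps\nabla_y-U$. The chain rule, \eqref{dA} and the identity $\d_tJ_t=J_t(\Div v)\circ F_t$ give
$$
\cD u=e^{-i\cA_t/\eps}DF_t^T(\Pi\psi)\circ F_t\,,\qquad i\eps\,\d_t\eta=\tfrac12J_t^{1/2}e^{-i\cA_t/\eps}(\Pi\cdot\Pi\psi)\circ F_t\,.
$$
In particular $u\in L^\infty_tH^1$. We take scalar products to be antilinear in the first argument. For compactly supported $w\in H^1$, an integration by parts in $x$ yields
\be\label{Weak}
i\la J_t^{1/2}w,\d_t\eta\ra=q_t(w,u):=\frac1{2\eps}\int\overline{DF_t^{-T}\cD w}\cdot DF_t^{-T}\cD u\;J_t\,dy\,.
\ee

\smallskip
\emph{Step 2. A test function.} Give $H^1$ the norm $\|w\|_\eps^2=\|w\|^2+\eps^{-1}\|\cD w\|^2$. For this norm, the forms $q_t+\la\cdot,\cdot\ra$ are bounded, coercive and Lipschitz in $t$, uniformly in $\eps$. Let $f_t=J_t^{-1/2}f$, and define $\phi(t)\in H^1$ by
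\be\label{Resolv}
q_t(\phi,w)=\la f_t-\phi,w\ra\quad\text{for all }w\in H^1\,.
\ee
By the Lax--Milgram estimate, $\phi$ is bounded and Lipschitz in $t$ for $\|\cdot\|_\eps$, uniformly in $\eps$.

Take $w=\chi(\cdot/n)\phi(t)$ in \eqref{Weak}, integrate by parts in $t$, and let $n\to\infty$. We obtain
$$
\int_0^\tau q_t(\phi,u)dt=i\Big[\la J_t^{1/2}\phi,\eta\ra\Big]_0^\tau-i\int_0^\tau\la\d_t(J_t^{1/2}\phi),\eta\ra dt\,,
$$
which tends to $0$ with $\eps$. On the other hand, \eqref{Resolv} with $w=u=f_t+J_t^{-1/2}\eta$ and then with $w=\phi$ gives
$$
q_t(\phi,u)=\la f_t-\phi,f_t\ra+O(\|\eta\|)=\|f_t-\phi\|^2+q_t(\phi,\phi)+O(\|\eta\|)\,.
$$
Therefore $\int_0^\tau(\|f_t-\phi\|^2+q_t(\phi,\phi))dt\to0$. We can then choose times $t_\eps\to0$ at which the integrand tends to $0$. Since $\|f_t-f\|\le Ct$, the functions $\phi_\eps=\phi(t_\eps)$ satisfy
\be\label{Quasi}
\|\phi_\eps-f\|\to0\,,\qquad\|\cD\phi_\eps\|=o(\sqrt\eps)\,.
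\ee

\smallskip
\emph{Step 3. Back to the phase.} Integration along segments shows that
$$
\big\|\phi_\eps(\cdot+h)e^{-\frac i\eps\int_0^1U(\cdot+\theta h)\cdot h\,d\theta}-\phi_\eps\big\|\le\frac{|h|}\eps\|\cD\phi_\eps\|\,.
$$
Fix $z\in\bR^N$ and $\lambda\in(0,1)$, and take $h=rz$ and $\eps=r^2/\lambda$. By \eqref{Quasi}, and because translations act continuously on $\indc_Ka\in L^2$,
$$
\int_K|a(y)|^2\big|e^{i\lambda\Theta(y,rz)/r^2}-1\big|^2dy\to0\quad\text{as }r\to0\,.
$$
Now integrate in $\lambda$. The function $\int_0^1|e^{i\lambda s}-1|^2d\lambda=2(1-s^{-1}\sin s)$ has a positive lower bound outside each neighborhood of $s=0$. Hence $r^{-2}\Theta(\cdot,rz)\to0$ in measure on $K$, for each $z$. This gives \eqref{Theta}, and Theorem \ref{T-WKB} is proved. \qed

\subsection{Proof of Corollary \ref{C-WKB}}

Let $U=\nabla S\in BV_{loc}$. By \cite[\S6.1]{EG}, for a.e. $y$ and all $L>0$,
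$$
\int_{|z|\le L}|U(y+sz)-U(y)-sDU(y)z|\,dz=o(s)\quad\text{as }s\to0^+\,.
$$
Since $S(y+rz)-S(y)=\int_0^rU(y+sz)\cdot z\,ds$ for a.e. $(y,z)$, condition \eqref{S} follows.

By \eqref{Branch} and unitarity, the inner limit in (a) is the integral of $|a|^2$ over the complement of $B_1\cup\dots\cup B_n$. It tends to $\int_{Z_t}|a|^2=\rho_s(t)(\bR^N)$. Theorem \ref{T-Times} applies because $DU$ is symmetric.

For (b), let $K\subset Z_t$ be a compact set as in \S\ref{SS-Gauss}. Then $F_t(K)$ is compact and null, so $\varphi_\eps(t)\to0$ a.e. by \eqref{Point}. By Lemmas \ref{L-Prop} and \ref{L-Eval}, the evolution of $\indc_K\psi_\eps^{in}$ tends to $0$ locally in measure. By exhaustion and unitarity, so does the evolution of $\indc_{Z_t}\psi_\eps^{in}$. Finally, $\Psi_\eps^{P_t}=\sum_{k\le n}\Psi_\eps^{B_k}$ outside $\bigcup_{k>n}F_t(B_k\cap\{a\ne0\})$. These sets do not depend on $\eps$, and they decrease to a null set when the number of folds is a.e. finite. Together with \eqref{Branch}, this proves (b). \qed

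\section{Verification of the examples}\label{S-ExProof}

\subsection{Example \ref{E-Weier}}

The quotient $g_h=(f(\cdot+h)-f)/h$ is a lacunary series whose coefficients have modulus comparable to $1$ for $2^k|h|\le1$. So $\|g_h\|_{L^2(0,2\pi)}\to\infty$ as $h\to0$. Lacunarity also gives $\|g_h\|_{L^4}\le C\|g_h\|_{L^2}$. By the Paley--Zygmund inequality, $|g_h|\ge c\|g_h\|_{L^2}$ on a set of measure at least $c$.

Under \eqref{D}, the difference quotients of $U$ would stay bounded in measure as $h\to0$, since $U$ is Lipschitz on each $D_j$. So \eqref{D} fails for both fields, and (a) follows from Theorem \ref{T-Conv}. In (b), $F_t(y)=y+tf(y_1)e_2$ is a homeomorphism preserving $\scrL^N$, so $\mu(t)$ is monokinetic.

\subsection{Example \ref{E-Folds}}

Let $\beta\in C_c^\infty(B(0,1))$ equal $|z|^2/2$ for $|z|\le\frac12$, and let $O_1=(0,1)^N$. Given the open set $O_n$, choose a finite $n^{-2}$-dense subset $\{c_{n,k}\}_{k\le m_n}$ of it. Then choose $r_n\le n^{-2}$ with $m_nr_n^{1/n}\le2^{-n}$, and so small that the closed balls of radius $r_n$ about these points are disjoint, lie in $O_n$, and have total volume at most $2^{-n-1}$. Remove these balls from $O_n$ to get $O_{n+1}$. Set
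$$
O=\bigcap_nO_n\,,\qquad S(y)=\sum_{n,k}\frac{r_n}n\,\beta\Big(\frac{y-c_{n,k}}{r_n}\Big)\,.
$$
The terms have disjoint supports and gradients $O(1/n)$, so $S\in C^1_c$. For $1\le p<N$ we have $\|\nabla^2S\|_{L^p}^p\le C\sum_nm_nr_n^{N-p}<\infty$.

For $n>3/|t|$, the map $F_t$ sends $B(c_{n,k},r_n/2)$ affinely onto the concentric ball of radius $|r_n+t/n|/2>n^{-2}$. Each $x\in O$ thus has a preimage in $P_t$ in a ball of every sufficiently large generation.

\subsection{Example \ref{E-Osc}}

Here $J_t=\prod_k|\cos\omega t+\lambda_k\omega^{-1}\sin\omega t|$ does not depend on $y$. It vanishes at exactly $N$ times in $I$, and at each of them $\rho_s(t)(\bR^N)=1$.

\subsection{Example \ref{E-NoWKB}}

Let $S$ be a primitive of the continuous function
$$
U(y)=\sum_{n\ge1}\big(\tfrac1{10}2^{-n}-\Dist(8^ny,\bZ)\big)_+\,,
$$
and let $K=[0,1]\cap\{U=0\}$. Then $\scrL^1(K)\ge\frac45$. Condition \eqref{D} holds, and we may take $D_1=K\cap D$ and $U_1=0$. For $r=8^{-n}$ and $z\ge1$, integrating the $n$th term over one period gives
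$$
r^{-2}(S(y+rz)-S(y))\ge2^n/100\quad\text{for all }y\,.
$$
So \eqref{S} fails, and with it statement (iii) of Theorem \ref{T-WKB}. As $a=0$ a.e. outside $D_1$, that statement must fail for $j=1$. This is the assertion of the example.

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{AM} L. Ambrosio, J. Mal\'y, \emph{Very weak notions of differentiability}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{137} (2007), 447--455.

\bibitem{BGMP} C. Bardos, F. Golse, P. Markowich, T. Paul, \emph{Hamiltonian evolution of monokinetic measures with rough momentum profile}, Arch. Ration. Mech. Anal. \textbf{217} (2015), 71--111; arXiv:1207.5927.

\bibitem{BGMP2} C. Bardos, F. Golse, P. Markowich, T. Paul, \emph{On the classical limit of the Schr\"odinger equation}, Discrete Contin. Dyn. Syst. \textbf{35} (2015), 5689--5709; arXiv:1410.4030.

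\bibitem{EG} L.C. Evans, R.F. Gariepy, \emph{Measure theory and fine properties of functions}, CRC Press, 1992.

\bibitem{Fed} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{Hag} G.A. Hagedorn, \emph{Semiclassical quantum mechanics I}, Comm. Math. Phys. \textbf{71} (1980), 77--93.

\bibitem{Hor} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.

\bibitem{KKM} J. Kauhanen, P. Koskela, J. Mal\'y, \emph{On functions with derivatives in a Lorentz space}, Manuscripta Math. \textbf{100} (1999), 87--101.

\bibitem{LP} P.-L. Lions, T. Paul, \emph{Sur les mesures de Wigner}, Rev. Mat. Iberoamericana \textbf{9} (1993), 553--618.

\bibitem{LRT} H. Liu, O. Runborg, N.M. Tanushev, \emph{Error estimates for Gaussian beam superpositions}, Math. Comp. \textbf{82} (2013), 919--952; arXiv:1008.1320.

\bibitem{MF} V.P. Maslov, M.V. Fedoriuk, \emph{Semi-classical approximation in quantum mechanics}, Reidel, 1981.

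\bibitem{Mat} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge Univ. Press, 1995.

\bibitem{RS} M. Reed, B. Simon, \emph{Methods of modern mathematical physics II}, Academic Press, 1975.

\bibitem{Sm} H.F. Smith, \emph{A parametrix construction for wave equations with $C^{1,1}$ coefficients}, Ann. Inst. Fourier \textbf{48} (1998), 797--835.

\bibitem{SMM} C. Sparber, P. Markowich, N. Mauser, \emph{Wigner functions versus WKB-methods in multivalued geometrical optics}, Asymptot. Anal. \textbf{33} (2003), 153--187.

\bibitem{Ta1} E. Tasso, \emph{Rectifiability of a class of integral geometric measures and applications}, arXiv:2206.14044.

\bibitem{Ta2} E. Tasso, \emph{Besicovitch--Federer projection theorem for measures}, arXiv:2511.12636.

\end{thebibliography}

\end{document}
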